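# The tree theorem for pairs is not conservative over Σ₂ induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tree theorem for pairs and two colours implies the $\Sigma^0_3$ cardinality scheme over $\mathsf{RCA}_0$. Hence neither it nor the Carlson–Simpson lemma $\mathsf{CSL}^1_2$ is $\Pi^1_1$-conservative over $\mathsf B\Sigma^0_2$, or even over $\mathsf I\Sigma^0_2$. This answers two questions of Patey. The proof adapts Pauly's argument that the tree pigeonhole principle is not $k$-guessable. We also prove that $\mathsf{CSL}^1_2$ is $\Pi^1_1$-conservative over $\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$, and that its one-letter case is $\Pi^1_1$-conservative over $\mathsf B\Sigma^0_2$.

## 1. Introduction

The *tree theorem for pairs* $\mathsf{TT}^2_2$ [3] says that every 2-colouring $f$ of the pairs $\sigma\prec\tau$ of binary strings is constant on the comparable pairs of some set order-isomorphic to $2^{<\mathbb N}$. Call $f$ *stable* if, for each $\sigma$, the value $f(\sigma,\tau)$ is the same for all sufficiently long $\tau\succ\sigma$.

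Let $A=\{0,\dots,a-1\}$ with $a\ge1$, and let $A_\star=A\cup\{\star\}$. A *1-variable word* is a finite word over $A_\star$ containing $\star$. An *$\omega$-variable word* $W$ is an infinite word over $A\cup\{x_0,x_1,\dots\}$ in which all variables occur, with first occurrences in order. The word $W[u]$ is obtained by substituting $u(j)$ for $x_j$ and cutting before the first $x_{|u|}$.

The *Carlson–Simpson lemma* $\mathsf{CSL}^1_2(a)$ [1] says that for every 2-colouring of the 1-variable words there is a $W$ such that all $W[u]$, for $u$ a 1-variable word, have the same colour. We write $\mathsf{CSL}^1_2$ for $\forall a\,\mathsf{CSL}^1_2(a)$.

The *cardinality scheme* $\mathsf C\Sigma^0_3$ (cf. [16]) says that for no $\Sigma^0_3$ formula $\varphi$, with parameters, and no $k$ do we have
$$\forall x\,\exists e<k\ \varphi(x,e)\quad\wedge\quad\forall e<k\ \forall x,x'\,\bigl(\varphi(x,e)\wedge\varphi(x',e)\to x=x'\bigr).\tag{$*$}$$

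### Previous results

Ramsey's theorem for pairs $\mathsf{RT}^2_2$ implies $\mathsf B\Sigma^0_2$ (Hirst [7]), as does its stable version [2]. Cholak, Jockusch and Slaman [2] proved that $\mathsf{WKL}_0+\mathsf{RT}^2_2+\mathsf I\Sigma^0_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_2$. In 2026, Hwang [9] proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. Patey [13] proved the same for the Ordered Variable Word theorem, and so for the tree pigeonhole principle $\mathsf{TT}^1$.

The principle $\mathsf{TT}^2_2$ lies strictly between $\mathsf{RT}^2_2$ and $\mathsf{ACA}_0$ [12, 4]. The best conservation result for it is due to Le Houérou and Patey [11]: $\mathsf{WKL}_0+\mathsf{CSL}^1_2$ is $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. This covers $\mathsf{TT}^2_2$ and the indivisibility of the triangle-free Henson graph for two colours.

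In October 2026, Patey asked whether $\mathsf{CSL}^1_2$ and $\mathsf{TT}^2_2$ are $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ [13, Questions 4.1 and 4.2].

### New results

Both questions have a negative answer.

**Theorem A.** $\mathsf{RCA}_0+\mathsf{TT}^2_2\vdash\mathsf C\Sigma^0_3$. The restriction of $\mathsf{TT}^2_2$ to stable colourings suffices.

**Corollary B.** Some $\Pi_5$ sentence of first-order arithmetic is provable in $\mathsf{RCA}_0+\mathsf{TT}^2_2$ and in $\mathsf{RCA}_0+\mathsf{CSL}^1_2(2)$, but not in $\mathsf{WKL}_0+\mathsf{RT}^2_2+\mathsf I\Sigma^0_2$.

In particular, $\mathsf{TT}^2_2$ and $\mathsf{RT}^2_2$ have different first-order parts. By [11], the level $\Pi_5$ is optimal. The next theorem shows that the failure of conservation needs two letters, and that it occurs only in models of $\mathsf I\Sigma^0_2$.

**Theorem C.**

(a) $\mathsf{WKL}_0+\mathsf{CSL}^1_2(1)$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$.

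(b) $\mathsf{WKL}_0+\mathsf{CSL}^1_2+\neg\mathsf I\Sigma^0_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$.

**Corollary D.** Indivisibility of the triangle-free Henson graph for two colours is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. Neither it nor $\mathsf{CSL}^1_2(1)$ implies $\mathsf{TT}^2_2$ over $\mathsf{WKL}_0$.

### Sources of the ideas

Pauly [15, §§4–5] calls a problem *$k$-guessable* if one can compute $k$ candidate answers, one of which is correct. He shows that $\mathsf{TT}^1_2$ is not $k$-guessable for any $k$, because one 2-colouring can spoil $k$ large antichains at once. Our observation is that $(*)$ makes every finite object $k$-guessable in the limit, for a single nonstandard $k$. Pauly's diagonalization can then be run against all solutions simultaneously. The additional difficulty is that different branches of a solution might see different guesses. Lemma 3 overcomes this.

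Theorem C condenses finite trees of redundant choices, in the spirit of Pauly's commit trees [15, §6] and the groupings of Patey and Yokoyama [14]. It also uses first-jump control [2], Shore blocking, and weak König's lemma applied to $\Delta_2$ sets as in [5, 13].

Since $\mathsf{CSL}^1_2(1)$ implies $\mathsf{RT}^2_2$ [11], Theorem C(a) contains Hwang's theorem, which is not used here. I know [9] only through [13] and have not compared the methods.

We freely use that $\mathsf{RCA}_0$ proves bounded $\Sigma^0_1$ comprehension, the $\Sigma^0_1$ and $\Pi^0_1$ least number principles, and *strong $\Sigma^0_1$ collection*: the true members of a finite family of $\Sigma^0_1$ statements have witnesses below a common bound.

## 2. Non-conservation

**Lemma 1** (guessing; $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$). If $(*)$ holds, there is a function $g(e,r,t)$ with these properties.

1. For each $r$, the tuple $(g(e,r,t))_{e<k}$ is constant for all sufficiently large $t$. Write $g(e,r,\infty)$ for its entries.
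2. For each $x$ there are $e<k$ and $r_0$ such that $g(e,r,\infty)=x$ for all $r\ge r_0$.

*Proof.* Write $\varphi(x,e)$ as $\exists w\forall u\exists v\,\theta(x,e,w,u,v)$ with $\theta$ bounded. Let $g(e,r,t)$ be the first coordinate of the least pair $\langle x,w\rangle<r$ satisfying
$$\forall u<r\ \exists v<t\ \theta(x,e,w,u,v),$$
or $0$ if there is none. By strong $\Sigma^0_1$ collection, for large $t$ this condition is equivalent to $\forall u<r\,\exists v\,\theta$, simultaneously for all $e<k$ and all pairs below $r$. This gives (1).

Given $x$, choose $e<k$ and $w$ with $\forall u\exists v\,\theta(x,e,w,u,v)$. If $\langle x',w'\rangle<\langle x,w\rangle$ and $x'\ne x$, then $\varphi(x',e)$ fails, so some $u$ satisfies $\forall v\,\neg\theta(x',e,w',u,v)$. By $\mathsf B\Sigma^0_2$, such $u$ can be found below a common bound $r_0>\langle x,w\rangle$. This $r_0$ satisfies (2). ∎

The next lemma is a version of Pauly's antichain argument.

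**Lemma 2** (splitting; $\mathsf{RCA}_0$). Let $k\ge1$. For any list of at most $k$ antichains in $2^{<\mathbb N}$, each of size $k^2+1$, there is a finite set $D$ of strings such that each listed antichain has

- a member in $D$, and
- a member incomparable with every element of $D$.

*Proof.* Call a string *heavy* for a listed antichain $E$ if more than $k$ members of $E$ extend it. Incomparable strings have disjoint sets of extensions, and $(k+1)^2>|E|$. So any antichain has at most $k$ members that are heavy for $E$. Each listed antichain therefore has a member that is heavy for no listed antichain. Let $D$ consist of one such member from each.

Let $\alpha\in D$ and let $E$ be listed. If some member of $E$ is a prefix of $\alpha$, it is the only member comparable with $\alpha$. Otherwise the members comparable with $\alpha$ extend it, and there are at most $k$ of them. So at most $k^2$ members of $E$ are comparable with an element of $D$. ∎

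**Lemma 3** (synchronization; $\mathsf{RCA}_0$). Let $h:\mathbb N\to\mathbb N$ be an injection whose range does not exist. Consider the definable map
$$\mu(n)=\min\{h(j):j\ge n\}.$$
It is nondecreasing and unbounded. For every function $p$ with $p(n)\ge n$, there are arbitrarily large $n$ such that $\mu$ is constant on $[n,p(n)]$.

*Proof.* The minimum exists by the $\Sigma^0_1$ least number principle, and it is clearly nondecreasing. It is unbounded by injectivity and strong $\Sigma^0_1$ collection.

Suppose $\mu(p(n))>\mu(n)$ for all $n\ge n_0$. Define $n_{y+1}=p(n_y)$ by primitive recursion. The statement $\mu(n_y)\ge y$ is $\Pi^0_1$, so it holds for all $y$ by induction. Then $y$ is a value of $h$ if and only if $h(j)=y$ for some $j<n_{y+1}$. So the range of $h$ exists, a contradiction. ∎

### Proof of Theorem A

Work in $\mathsf{RCA}_0$ with $\mathsf{TT}^2_2$ for stable colourings. Colouring pairs of strings according to their lengths gives stable Ramsey's theorem for pairs, and hence $\mathsf B\Sigma^0_2$ [2].

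Suppose $(*)$ holds. Then $\mathsf{ACA}_0$ fails, since arithmetical comprehension would turn $\varphi$ into an injection from $k+1$ into $k$. By [18, Lemma III.1.3], there is an injection $h$ whose range does not exist. Take $g$ and $\mu$ from Lemmas 1 and 3. For $n\le t$ put $\mu(n,t)=\min\{h(j):n\le j\le t\}$.

Given $r$ and $t$, list those $g(e,r,t)$, $e<k$, that code antichains of size $k^2+1$. Let $D(r,t)$ be the set with least code that satisfies Lemma 2 for this list. By Lemma 1(1), it has an eventual value $D(r,\infty)$. For $\sigma\prec\tau$ define
$$f(\sigma,\tau)=1\iff\sigma\succeq\alpha\ \text{ for some }\alpha\in D\bigl(\mu(|\sigma|,|\tau|),\,|\tau|\bigr).$$
This colouring exists by $\Delta^0_1$ comprehension. For fixed $\sigma$ and all sufficiently long $\tau\succ\sigma$,
$$f(\sigma,\tau)=1\iff\sigma\succeq\alpha\ \text{ for some }\alpha\in D(\mu(|\sigma|),\infty).\tag{$\dagger$}$$
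So $f$ is stable. Let $S\cong2^{<\mathbb N}$ be homogeneous for $f$.

Choose an antichain $E\subseteq S$ of size $k^2+1$. By Lemma 1(2), there are $e<k$ and $r_0$ such that $g(e,r,\infty)$ codes $E$ for all $r\ge r_0$.

Let $p(n)$ be least such that every member of $E$ has an extension in $S$ with length in $[n,p(n)]$. By $\mathsf B\Sigma^0_1$ and $\Delta^0_1$ comprehension, $p$ is a total function. By Lemma 3, there is $n$ such that $\mu$ has a constant value $r\ge r_0$ on $[n,p(n)]$.

The antichain $E$ is in the list defining $D(r,\infty)$. So there are $\alpha,\beta\in E$ with $\alpha\in D(r,\infty)$ and with $\beta$ incomparable with every element of $D(r,\infty)$. Choose $\sigma_1\succeq\alpha$ and $\sigma_0\succeq\beta$ in $S$ with lengths in $[n,p(n)]$. Then $\sigma_1$ extends an element of $D(r,\infty)$ and $\sigma_0$ does not.

By $(\dagger)$, sufficiently long $\tau_i\succ\sigma_i$ in $S$ satisfy $f(\sigma_i,\tau_i)=i$ for $i=0,1$. This contradicts homogeneity. ∎

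### Proof of Corollary B

First, $\mathsf{CSL}^1_2(2)$ implies $\mathsf{TT}^2_2$. Given $f$, colour a 1-variable word $w$ by $f(\sigma,\tau)$, where $\sigma$ is the part of $w$ before its first $\star$, and $\tau$ is $w$ with $\star$ replaced by $0$. If $W$ is a solution, all pairs $(W[u],W[u0v])$ with $u,v$ binary have the same $f$-colour. So $\{W[u]:u\in\{00,01\}^*\}$ is a homogeneous copy of $2^{<\mathbb N}$.

Next we recall why $\mathsf I\Sigma_2$ does not prove $\mathsf C\Sigma_3$. Let $M\models\mathsf{PA}+\neg\mathrm{Con}(\mathsf{PA})$, and let $K$ consist of its parameter-free $\Sigma_3$-definable elements. By the Paris–Kirby theorem, $K$ is a nonstandard $\Sigma_3$-elementary substructure of $M$ satisfying $\mathsf I\Sigma_2$ [10, Chapter 10].

Using $\Pi_2$ satisfaction, let $\varphi(x,e)$ say that $x$ is the first coordinate of the least pair satisfying the $\Pi_2$ formula with code $e$. By $\mathsf B\Sigma_2$, this can be written as a $\Sigma_3$ formula. Each $e$ corresponds to at most one $x$, and each $x\in K$ corresponds to a standard $e$. So $(*)$ holds in $K$ for every nonstandard $k$.

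For this $\varphi$, the formula $(*)$ is $\Pi_4$, so $\forall k\,\neg(*)$ is a $\Pi_5$ sentence. It follows from $\mathsf{TT}^2_2$ by Theorem A. It fails in $K$, which with its $\Delta_1$-definable sets is a model of $\mathsf{RCA}_0+\mathsf I\Sigma^0_2$. By the conservation theorem of [2], it is unprovable in $\mathsf{WKL}_0+\mathsf{RT}^2_2+\mathsf I\Sigma^0_2$. ∎

## 3. Finite combinatorics for Theorem C

This section takes place in $\mathsf{RCA}_0$. Fix an alphabet $A$, a 2-colouring $f$ of its 1-variable words, and a set $Z$.

### Patterns

A *pattern* $\pi$ on an interval $t=[t^-,t^+)$ assigns to each $j\in t$ one of the following:

- a letter of $A$;
- a pointer to a position $i<j$, where $i<t^-$ is allowed;
- the mark *free*.

A word $w$ over $A_\star$ *obeys* $\pi$ if, for every $j\in t$ with $j<|w|$, we have $w(j)=\pi(j)$ when $\pi(j)$ is a letter, and $w(j)=w(i)$ when $j$ points to $i$. If the first $\star$ of such a word lies in $t$, it lies at a free position.

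Let $\pi$ be a pattern on $[0,y)$ or on $\mathbb N$. An *instance* of $\pi$ is a 1-variable word that obeys $\pi$ and whose length is a free position. Call $\pi$ *$i$-homogeneous* if all its instances have $f$-colour $i$.

A homogeneous pattern on $\mathbb N$ with unboundedly many free positions yields a solution $W$ for $f$. Put $x_n$ at the $n$th free position and copy along the pointers. Then $W[u]$ is an instance for every 1-variable word $u$.

### Wide trees

We use the Hales–Jewett theorem with Shelah's bound [17], which is provable in $\mathsf{RCA}_0$ (see [13]). It gives a primitive recursive $\mathrm{HJ}$ such that, if $1\le|B|\le b$ and $n\ge\mathrm{HJ}(b,\ell)$, every $\ell$-colouring of $B^n$ has a monochromatic combinatorial line.

Let $N(x)$ be a primitive recursive Ramsey bound such that every colouring of the pairs from $N(x)$ points with $(x2^{x+2})^{x^x}$ colours has a homogeneous set of size $x+3$. For given $x$, put
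$$K_{N(x)}=x,\qquad K_m=3^{x+1}(K_{m+1}+1)^2\quad(m<N(x)),$$
and let $F(x)=K_0+x+\mathrm{HJ}(2x,x^{x^x})$.

A *wide tree* is a finite rooted tree of intervals in which every node $[x,y)$ is one of the following:

- a leaf, with $y\ge F(x)$;
- an internal node, with children $[x_m,x_{m+1})$ for $m<N(x)$, where $F(x)\le x_0<\dots<x_{N(x)}=y$.

The root has depth $0$, and the height is the largest depth. A *branch* is the sequence of left endpoints along a path from the root to a leaf. We can *stretch* a wide tree by increasing the common right endpoint along its rightmost path. This preserves wideness and the branches.

A *condensation* of a wide tree $T$ is a subtree $S$ with the same root, such that each $s\in S$ internal in $T$ keeps exactly $s^-+2$ children.

Suppose a pattern on the root has exactly one free position in each leaf of $S$ and no others. Let $w$ obey it, with $|w|$ free and with the first $\star$ of $w$ in the root interval. These two positions lie in different leaves of $S$. We write $s(w)$ for the smallest node of $S$ containing both.

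**Lemma 4** (condensation). Let $T$ be a wide tree with root $[x,y)$, where $x>|A|$ and $x\ge d$. Let $c:A_\star^y\to x$. There are a condensation $S$ and a pattern $\pi$ on $[x,y)$, with exactly one free position in each leaf of $S$ and no others, such that the following hold for words $w$ obeying $\pi$.

1. If $|w|=y$, then $c(w)$ is determined by $w{\restriction}x$ and whether $w$ contains $\star$.
2. If $|w|$ is free and $w{\restriction}x$ contains $\star$, then $f(w)$ is determined by $w{\restriction}x$.
3. If $s(w)$ is defined, then $f(w)$ is determined by $s(w)$ and $w{\restriction}s(w)^-$.
4. If $s(w)$ is defined and has depth less than $d$, then $f(w)$ is determined by that depth and $w{\restriction}x$.

*Proof.* We use induction on the height of $T$. For a given $T$ all quantifiers have primitive recursive bounds, so this is $\Pi^0_1$ induction. Note that $|A_\star^x|\le x^x$.

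*The root is a leaf.* Let $B$ consist of the letters of $A$ and the pointers to positions below $x$. Each $v\in B^{y-x}$ is a pattern on $[x,y)$ without free positions. For $u\in A_\star^x$, let $u*v$ be the unique word of length $y$ that extends $u$ and obeys $v$.

Colour $v$ by the tuple $(c(u*v))_u$, and take a monochromatic line $\{v_b:b\in B\}$. Let $p$ be its first moving position. Define $\pi$ by making $p$ free, making the other moving positions point to $p$, and keeping the fixed entries of the line.

A word $w$ of length $y$ obeying $\pi$ is determined by $u=w{\restriction}x$ and $w(p)$. There are three cases.

- If $w(p)\in A$, then $w=u*v_{w(p)}$.
- If $w(p)=\star$ and $u(i)=\star$ for some $i$, then $w=u*v_b$, where $b$ is the pointer to $i$.
- Otherwise $u$ has no $\star$, and $w$ is the only word of length $y$ that extends $u$, obeys $\pi$ and contains $\star$.

This proves (1). A word of length $p$ obeying $\pi$ is determined by $u$, which gives (2). Items (3) and (4) are vacuous.

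*The root is internal.* Let its children be $t_m=[x_m,x_{m+1})$ for $m<N=N(x)$. Working from right to left, we define colourings $c_m:A_\star^{x_m}\to K_m$, starting with $c_N=c$.

Given $c_{m+1}$, apply the induction hypothesis to it and the subtree at $t_m$. This is allowed because $K_{m+1}\le F(x)\le x_m$. We obtain $S_m$ and $\pi_m$. For $v\in A_\star^{x_m}$, let $c_m(v)$ record the following about the words that extend $v$ and obey $\pi_m$:

- the two values of $c_{m+1}$ in (1), for words with and without $\star$;
- the value of $f$ in (2);
- the value of $f$ in (4), for each depth $j<d$.

An entry is blank if there is no such word. There are at most $(K_{m+1}+1)^2\,3^{d+1}\le K_m$ possible records.

Let $\pi'$ be the union of the $\pi_m$, with the letter $0$ on $[x,x_0)$. Let $w$ obey $\pi'$ and put $u=w{\restriction}x$. Consider those $m$ with $x_m\le|w|$. The value $c_0(w{\restriction}x_0)$ is determined by $u$. For $m>0$, the value $c_m(w{\restriction}x_m)$ can be read from $c_{m-1}(w{\restriction}x_{m-1})$ once we know whether $w{\restriction}x_m$ contains $\star$. Hence $c_m(w{\restriction}x_m)$ is determined by $m$, $u$, and the set of $l\le m$ for which $w{\restriction}x_l$ contains $\star$.

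In particular, for $|w|=y$, the value $c(w)$ is determined by $u$ when $u$ contains $\star$, and also when $w$ contains no $\star$. Moreover, there are functions $\alpha,\beta,\gamma,\delta$ such that:

- $f(w)=\alpha(u,m)$ if $u$ contains $\star$ and $|w|$ is a free position in $t_m$;
- $c(w)=\beta(u,l)$ if $|w|=y$ and the first $\star$ is in $t_l$;
- $f(w)=\gamma(u,l,m)$ if the first $\star$ is in $t_l$ and $|w|$ is a free position in $t_m$, with $l<m$;
- $f(w)=\delta(u,m,j)$ if the first $\star$ and the free position $|w|$ are both in $t_m$, and $s(w)$ has depth $j<d$ in $S_m$.

Set unspecified values to $0$. Colour each pair $l<m<N$ by
$$\bigl(\alpha(u,l),\ \beta(u,l),\ \gamma(u,l,m),\ (\delta(u,l,j))_{j<d}\bigr)_{u\in A_\star^x}.$$
This uses at most $(x2^{x+2})^{x^x}$ colours. Take a homogeneous set of size $x+3$ and remove its maximum to get $L$. For indices in $L$, none of the four functions depends on $l$ or $m$.

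Let $S$ consist of the root and the $S_m$ with $m\in L$. Obtain $\pi$ from $\pi'$ by putting the letter $0$ at the free positions of all other children. Every word obeying $\pi$ obeys $\pi'$. So (1), (2) and (4) follow from the choice of $L$. Item (3) follows from the statement about $\gamma$ when $s(w)$ is the root, and from the induction hypothesis otherwise. ∎

### Certificates

Write the jump as $X'=\{e:\exists y\ U(e,X{\restriction}y)\}$, using a universal $\Sigma^0_1$ formula in normal form, with $U$ preserved under extension of strings. Code patterns by their graphs, so that $(\pi\oplus Z){\restriction}y$ depends only on $\pi{\restriction}y$ and $Z$. Put
$$J_b(\pi,y)=\{e<b:U(e,(\pi\oplus Z){\restriction}y)\}.$$
This set is nondecreasing in $y$.

A *certificate* for an increasing sequence $(b_0,\dots,b_n)$ consists of patterns $\pi_0,\pi_1$ on $[0,b_n)$ and a map $\iota:[0,b_n)\to2$ such that:

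- each $\pi_i$ is $i$-homogeneous;
- for each $r<n$, with $i=\iota(b_r)$, the pattern $\pi_i$ has a free position in $[b_r,b_{r+1})$, and
$$J_{b_r}(\pi_i,b_n)=J_{b_r}(\pi_i,b_{r+1}).$$

Having a certificate is a $\Delta^0_1$ property. Restricting a certificate to $[0,b_m)$ gives a certificate for $(b_0,\dots,b_m)$.

**Lemma 5.** Let $T$ be a wide tree with root $[x,y)$, where $x>|A|$. If $|A|=1$, or if $T$ has height at most $x$, then some branch of $T$ has a certificate.

*Proof.* Apply Lemma 4 with $d=x$ and constant $c$. Extend $\pi$ by the letter $0$ on $[0,x)$.

The colour of an instance $w$ of $\pi$ depends only on $s(w)$. If the height is at most $x$, this follows from (4). If $|A|=1$, it follows from (3), because $w{\restriction}s(w)^-$ consists of zeros. Write $f(w)=\kappa(s(w))$, where $\kappa$ is a 2-colouring of the internal nodes of $S$.

Call a set $H$ of free positions *$i$-good* if, for any two distinct members, the smallest node containing both has $\kappa$-colour $i$. Let $\pi_H$ be $\pi$ with the letter $0$ at all free positions outside $H$. If $H$ is $i$-good, then $\pi_H$ is $i$-homogeneous. Also, $\pi_H{\restriction}z$ depends only on $H\cap[0,z)$.

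We walk from the root of $S$ to a leaf, building sets $H_0,H_1$ that are initially empty. On arrival at a node $s$, we maintain the following for both $i$:

> $H_i\subseteq[0,s^-)$, and $H_i\cup\{p\}$ is $i$-good for every free $p\in s$.

Suppose $s$ is internal. Put $b=s^-$ and $i=\kappa(s)$, and list its children in $S$ as $s_0<\dots<s_{b+1}$. Leave $H_{1-i}$ unchanged, and add one free position of $s_0$ to $H_i$. Then, for $m=1,2,\dots$, ask whether some $i$-good $Q\subseteq s_m$, possibly empty, satisfies
$$J_b(\pi_{H_i\cup Q},s_m^+)\supsetneq J_b(\pi_{H_i},s_m^-).$$
If so, add $Q$ to $H_i$ and consider the next child. If not, move to $s_m$.

Each positive answer enlarges a subset of $[0,b)$ that never shrinks. So there are at most $b$ positive answers, and we move to some child. The invariant is preserved, because $s$ is the smallest node containing two positions from different children of $s$.

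Let $(b_0,\dots,b_n)$ be the resulting branch. Using the final sets, put $\pi_i=\pi_{H_i}{\restriction}b_n$. For $r<n$, let $\iota(b_r)$ be the $\kappa$-colour of the node visited at depth $r$, and let $\iota$ be $0$ elsewhere. Each $\pi_i$ is $i$-homogeneous.

Consider the step from $s$ to $s_m$ at depth $r$, and let $i=\kappa(s)$. The position taken from $s_0$ lies in $[b_r,b_{r+1})$. The positions added to $H_i$ after the move form an $i$-good subset of $s_m$, and $s_m^-=b_{r+1}\le b_n<s_m^+$. So the negative answer at $s_m$ gives $J_{b_r}(\pi_i,b_n)=J_{b_r}(\pi_i,b_{r+1})$. ∎

## 4. Conservation

For $X\subseteq M$, let $M[X]$ be $M$ with its $\Delta_1(X)$-definable sets. The theory $\mathsf{RCA}_0^*$ is $\mathsf{RCA}_0$ with $\Sigma^0_1$ induction replaced by bounded induction and totality of exponentiation. It proves $\mathsf B\Sigma^0_1$. We use four standard facts, also recalled in [13].

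- **(F1)** If $M[Z]\models\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, then $M$ with its $\Delta_2(Z)$-definable sets satisfies $\mathsf{RCA}_0^*$ (see [5]).
- **(F2)** Every countable model of $\mathsf{RCA}_0^*$ extends, with the same numbers, to a model of $\mathsf{RCA}_0^*+\mathsf{WKL}$ [19]. There, every infinite tree with polynomially bounded entries has a path.
- **(F3)** If $(M,\mathcal Y)\models\mathsf{RCA}_0^*$ and $X,X'\in\mathcal Y$, then $M[X]\models\mathsf{RCA}_0+\mathsf B\Sigma^0_2$.
- **(F4)** If $M[Z]$ is a countable model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, each infinite binary tree in it has a path $G$ with $M[G\oplus Z]\models\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ [6].

**Proposition 6.** Let $M[Z]$ be a countable model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ containing an instance $(A,f)$ of $\mathsf{CSL}^1_2$. Suppose that

(a) $|A|=1$, or

(b) $M[Z]\models\neg\mathsf I\Sigma^0_2$.

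Then for some $G\subseteq M$, the model $M[G\oplus Z]$ satisfies $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ and contains a solution for $f$.

*Proof.* All finite objects below are finite in the sense of $M$.

In case (b), fix a $\Pi_1(Z)$ formula $\xi$ such that $I=\{r:\exists z\,\xi(r,z)\}$ contains $0$, is closed under successor, and omits some number $d$. Choose $a_0>\max(|A|,d)$. In case (a), let $\xi$ be always true, so that $I=M$, and let $a_0=2$.

Call an increasing sequence $(b_0,\dots,b_n)$ *bad* if it has no certificate and, in case (b), $n\le a_0$.

**Step 1: a cofinal sequence.** For a possibly empty sequence $\bar b$, a *$\bar b$-tree* is a wide tree such that $\bar b$ followed by any of its branches is bad.

For $\bar b=(b_0,\dots,b_r)$, a *$\bar b$-row of length $m$* consists of numbers $F(b_r)\le x_0<\dots<x_m$ together with a $\bar b$-tree with root $[x_l,x_{l+1})$ for each $l<m$. Its *end* is $x_m$. The end can be increased at will, by stretching the last tree or, if $m=0$, by increasing $x_0$. The existence of a $\bar b$-row with given length and end is $\Delta_1(Z)$.

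For $r\in I$, let $\operatorname{next}(\bar b)$ be the least $y\ge F(b_r)$ such that:

(i) for every $m\le N(b_r)$, if there is a $\bar b$-row of length $m$, then there is one with end $y$;

(ii) $\exists z<y\ \xi(r+1,z)$.

Some $y$ satisfies both conditions, by strong $\Sigma_1(Z)$ collection and because $r+1\in I$. Both conditions are $\Pi_1(Z)$, so there is a least such $y$.

Call a finite sequence $(a_0,\dots,a_n)$, starting with our fixed $a_0$, *true* if $a_{r+1}=\operatorname{next}(a_0,\dots,a_r)$ for all $r<n$. By $\mathsf B\Sigma^0_1$, being true is a conjunction of a $\Sigma_1(Z)$ and a $\Pi_1(Z)$ condition. Any two true sequences are comparable. All indices of a true sequence lie in $I$. So every true sequence has a proper true extension, and in case (b) it satisfies $n<d<a_0$.

The terms of true sequences are unbounded in $M$. Otherwise the true sequences would have bounded codes and would form a finite set, by bounded $\Sigma^0_1$ comprehension. A longest one would then have no proper true extension.

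**Step 2: every true sequence has a certificate.** Suppose $(a_0,\dots,a_n)$ is true and has none. Then it is bad. We prove the following by downward induction on $r\le n$:

> There is an $(a_0,\dots,a_{r-1})$-tree whose root has left endpoint $a_r$.

This statement is $\Sigma_1(Z)$, with the given sequence as a parameter, so the induction is available. For $r=n$, take the single node $[a_n,F(a_n))$.

Now let $r<n$ and $\bar b=(a_0,\dots,a_r)$. Suppose $T$ is a $\bar b$-tree whose root has left endpoint $a_{r+1}$. There is a $\bar b$-row of length $0$. If there is one of length $m<N(a_r)$, then by (i) there is one of length $m$ with end $a_{r+1}$. Appending $T$ gives one of length $m+1$.

By $\Sigma_1(Z)$ induction, there is a $\bar b$-row of length $N(a_r)$, say with end $y$. Placing its trees under the root $[a_r,y)$ gives the required $(a_0,\dots,a_{r-1})$-tree.

At $r=0$ we obtain a wide tree, with left endpoint $a_0$, all of whose branches are bad. In case (b) its height is at most $a_0$. This contradicts Lemma 5.

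**Step 3: compactness.** Let $\mathcal T$ consist of the triples $(\pi_0,\pi_1,\iota)$ of two patterns and a 2-valued map on a common interval $[0,y)$ with the following property. For every true sequence with last term $a_n\le y$, the restriction of the triple to $[0,a_n)$ is a certificate for that sequence.

Under restriction, $\mathcal T$ is a tree with polynomially bounded entries. It is $\Delta_2(Z)$ by $\mathsf B\Sigma^0_2$. It has nodes of every length, by Steps 1 and 2 and because certificates restrict to certificates. By (F1) and (F2), it has a path $(\pi_0,\pi_1,\iota)$ in some model $(M,\mathcal Y)\models\mathsf{RCA}_0^*$ that contains all $\Delta_2(Z)$ sets.

For some $i<2$, the terms $a_r$ of true sequences with $\iota(a_r)=i$ are unbounded. Put $G=\pi_i$. This pattern is $i$-homogeneous and has unboundedly many free positions. Whenever $e<a_r$ and $\iota(a_r)=i$, the certificates give
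$$e\in(G\oplus Z)'\iff e\in J_{a_r}(G,a_{r+1}).$$
The set of true sequences belongs to $\mathcal Y$. So $(G\oplus Z)'$ is $\Delta^0_1$-definable in $(M,\mathcal Y)$ and belongs to $\mathcal Y$. By (F3), $M[G\oplus Z]\models\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. In this model, the pattern $G$ yields a solution for $f$. ∎

### Proof of Theorem C

Suppose the relevant base theory does not prove $\forall X\,\psi(X)$, where $\psi$ is arithmetical. Take a countable model of it, with first-order part $M$, containing a set $X$ with $\neg\psi(X)$. In case (a), let $Z_0=X$. In case (b), let $Z_0$ be the join of $X$ with the set parameters of a failure of $\mathsf I\Sigma^0_2$.

Iterate Proposition 6 and (F4) to obtain a chain $M[Z_0]\subseteq M[Z_1]\subseteq\cdots$ of models of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. By dovetailing, arrange that every relevant colouring and every infinite binary tree appearing in the chain receives a solution. In case (b), the failure of induction persists, because $M$ and its parameters are unchanged.

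The union of the chain satisfies the stronger theory together with $\neg\psi(X)$. ∎

### Proof of Corollary D

We check in $\mathsf{RCA}_0$ that $\mathsf{CSL}^1_2(1)$ gives, for each 2-colouring of the vertices of the triangle-free Henson graph $\mathbb H$, a self-embedding with monochromatic image. The argument is Hubička's [8].

Define a graph $\Gamma$ on the 1-variable words over $\{0\}$. Words $u,v$ with $|u|<|v|$ are adjacent if $v(|u|)=\star$ and no $j<|u|$ has $u(j)=v(j)=\star$. There are no other edges. The graph $\Gamma$ is triangle-free, since two longer neighbours of $u$ share a $\star$ at position $|u|$. So $\Gamma$ embeds into $\mathbb H$ by the extension property.

Conversely, take $\mathbb H$ to have vertex set $\mathbb N$. Send $n$ to the word of length $2n+1$ that has $\star$ exactly at position $2n$ and at the positions $2m+1$ for neighbours $m<n$ of $n$. This embeds $\mathbb H$ into $\Gamma$, because adjacent vertices have no common neighbour.

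For any $\omega$-variable word $W$ over $\{0\}$, the map $u\mapsto W[u]$ preserves the order of lengths and the truth values of both adjacency conditions. So it embeds $\Gamma$ into itself. Pull the given colouring back to $\Gamma$, and let $W$ be a solution of $\mathsf{CSL}^1_2(1)$ for it. Then the composite $\mathbb H\to\Gamma\to\Gamma\to\mathbb H$ has monochromatic image.

Conservation now follows from Theorem C(a). The non-implications follow from Theorem C(a) and Corollary B. ∎

## 5. A remaining question

The $\Pi^1_1$ consequences of $\mathsf{RCA}_0+\mathsf{TT}^2_2$ include those of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\mathsf C\Sigma^0_3$. They are included in those of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$. We have not determined an exact axiomatization.
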